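\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title[The Gao--Wang conjecture for abelian $p$-groups]{The Gao--Wang Conjecture for $2$-Groups, $3$-Groups, and $p$-Groups of Small Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite abelian group $G$, let $\mathsf{K}_1(G)$ denote the largest cross number of a zero-sum sequence over $G\setminus\{0\}$ that splits in only one way into minimal zero-sum sequences. A formula for this invariant was conjectured by Gao and Wang. The conjecture is proved for all $2$-groups and all $3$-groups, and for these groups all extremal sequences are determined. For $p\ge 5$, it is proved for $p$-groups of rank at most four, and for arbitrary rank the formula is shown to be correct up to a factor of $p/(p-1)$.
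\end{abstract}

\maketitle

\section{Introduction}
\label{int}

Let $G$ be a finite abelian group. The cross number of a sequence over $G$ is the sum of the reciprocals of the orders of its terms. This paper is about $\mathsf{K}_1(G)$, the maximal cross number of a sequence of non-zero elements of $G$ whose terms can be partitioned into minimal zero-sum subsequences in exactly one way (see Section \ref{prel} for formal definitions).

Such sequences first arose in W.~Narkiewicz's work \cite{narkiewicz} on counting algebraic integers with unique factorization, where $G$ is the ideal class group; their maximal length is the Narkiewicz constant $\mathsf{N}_1(G)$. We refer to the monograph \cite{GHK} for this background and for the role of cross numbers in factorization theory. The invariant $\mathsf{K}_1(G)$ was introduced by W.~Gao and L.~Wang \cite{gaowang}. Writing $G$ as a direct sum of cyclic groups of prime power orders $p_1^{e_1},\dots,p_s^{e_s}$, they showed that $\mathsf{K}_1(G)$ is at least
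\[
\mathsf{K}_1^{\ast}(G)=\sum_{i=1}^{s}\Bigl(1+\frac{1}{p_i}+\dots+\frac{1}{p_i^{e_i-1}}\Bigr),
\]
and they conjectured that $\mathsf{K}_1(G)=\mathsf{K}_1^{\ast}(G)$ for every $G$.

Gao and Wang verified their conjecture for $C_{p^m}$, $C_{pq}$, $C_p^2$, $C_2^r$, and $C_3^r$, where $p$ and $q$ are primes. D.~Kriz \cite{kriz} added several families, among them $C_{p^m}\oplus C_p$. X.~He \cite{he} proved that its validity is preserved when one enlarges the largest cyclic summand of a $p$-group, and also when one adjoins a cyclic group whose order is a power of a suitably small new prime. For $p$-groups, all these results concern groups with at most one cyclic summand of order greater than $p$, and for $p\ge5$ they concern groups of rank at most two. By contrast, the maximal cross number of a zero-sum free sequence is known for every $p$-group, by a theorem of A.~Geroldinger \cite{geroldinger}. We also mention that the formula for $\mathsf{N}_1(G)$ proposed by Narkiewicz and J.~\'Sliwa \cite{NS} was recently disproved by G.~Wang \cite{wang}; his examples are not $p$-groups.

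Our main aim is to settle the conjecture of Gao and Wang for all $2$-groups and all $3$-groups, with no restriction on rank or exponent (Theorem \ref{small_thm}). For these groups we also solve the inverse problem, that is, we describe all sequences for which the maximum is attained (Theorem \ref{small_thm_inv}). For $p\ge 5$ our results are partial. We prove the conjecture for $p$-groups of rank at most four and arbitrary exponent, and for larger rank we obtain only an upper bound, which exceeds $\mathsf{K}_1^{\ast}(G)$ by a factor less than $p/(p-1)$ (Theorem \ref{large_thm}). For general finite abelian groups the conjecture remains open.

The paper is organized as follows. Section \ref{prel} contains terminology and the facts on group algebras that we need. In Section \ref{lb} we recall the lower bound, in a form that also reduces the problem to homocyclic groups. Section \ref{small} treats the primes $2$ and $3$, and Section \ref{large} treats the remaining primes.

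\section{Preliminaries}
\label{prel}

\subsection{General notions}

We write $\mathbb{N}$ for the set of positive integers, $[m,n]$ for the set of integers $z$ with $m\le z\le n$, and $C_n$ for a cyclic group of order $n$. Throughout, $p$ is a prime, and groups are finite, abelian, and written additively.

Let $G\cong C_{p^{e_1}}\oplus\dots\oplus C_{p^{e_r}}$ with $e_i\in\mathbb{N}$; the number $r$ is the \emph{rank} of $G$. We set $G[m]=\{g\in G\colon mg=0\}$. For $t\in\mathbb{N}$, let $r_t$ be the number of $i\in[1,r]$ with $e_i\ge t$, so that
\[
|G[p^t]|=p^{r_1+\dots+r_t}.
\]
Moreover, let $\mathsf{w}(G)=\sum_{t\ge1}r_tp^{-t}$ and $\mathsf{k}^{\ast}(G)=\sum_{i=1}^r(1-p^{-e_i})$. Summing geometric progressions, we get
\begin{equation}
\label{prel_eq_w}
\mathsf{k}^{\ast}(G)=(p-1)\mathsf{w}(G)\quad\text{and}\quad \mathsf{K}_1^{\ast}(G)=p\,\mathsf{w}(G)=\mathsf{k}^{\ast}(G)+\mathsf{w}(G).
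\end{equation}

\subsection{Sequences}

A \emph{sequence} over $G$ is a finite family $S=(g_j)_{j\in J}$ of elements of $G$. A \emph{subsequence} is given by a subset of $J$; thus equal terms with different indices are distinguished. Concatenation is written as a product. We denote by $|S|=|J|$ the \emph{length}, by $\sigma(S)=\sum_{j\in J}g_j$ the \emph{sum}, and by $\mathsf{k}(S)=\sum_{j\in J}1/\ord(g_j)$ the \emph{cross number} of $S$. The set of the sums of all subsequences of $S$, including the empty one, is denoted by $\Sigma(S)$. If $S$ is non-empty, then $\mathsf{e}(S)$ denotes the largest order of a term of $S$.

The sequence $S$ is a \emph{zero-sum sequence} if $\sigma(S)=0$, and it is \emph{zero-sum free} if it has no non-empty zero-sum subsequence. A non-empty zero-sum sequence is \emph{minimal} if all its proper subsequences are zero-sum free.

\begin{definition}
A sequence $S=(g_j)_{j\in J}$ over $G\setminus\{0\}$ is a \emph{unique factorization sequence} if there is exactly one partition of $J$ into sets that define minimal zero-sum subsequences. These subsequences are the \emph{atoms} of $S$. We denote by $\mathsf{K}_1(G)$ the maximum of $\mathsf{k}(S)$ over all unique factorization sequences $S$ over $G$.
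\end{definition}

Every atom has length at least $2$, and a product of some of the atoms of $S$ is again a unique factorization sequence. For a minimal zero-sum sequence $U=g_1\cdots g_{\ell}$, with its terms in some fixed order, let
\[
D(U)=\{g_1+\dots+g_j\colon j\in[0,\ell-1]\}.
\]
By minimality, $|D(U)|=|U|$. The following facts are well known and go back to \cite{narkiewicz}; we include the short proof.

\begin{lemma}
\label{prel_lem_atoms}
Let $S$ be a unique factorization sequence over $G$ with atoms $U_1,\dots,U_k$.
\begin{enumerate}
\item If $x_i\in\Sigma(U_i)$ for $i\in[1,k]$ and $x_1+\dots+x_k=0$, then $x_1=\dots=x_k=0$.
\item The addition map $D(U_1)\times\dots\times D(U_k)\to G$ is injective. In particular, if $H$ is a subgroup of $G$, then the product of the lengths of those atoms that are sequences over $H$ is at most $|H|$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. A zero-sum subsequence of $S$ and its complement can both be partitioned into minimal zero-sum sequences. By uniqueness, every zero-sum subsequence of $S$ is therefore a product of atoms. So, if $x_i=\sigma(T_i)$ for a subsequence $T_i$ of $U_i$, then each $T_i$ is empty or equal to $U_i$.

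2. Since $\sigma(U_i)=0$, we have $\Sigma(U_i)=-\Sigma(U_i)$. Hence the difference of any two elements of $D(U_i)$ lies in $\Sigma(U_i)$, and 1.\ applies.
\end{proof}

\subsection{Group algebras}

Let $G$ be a $p$-group. For an element $F=\sum_{g\in G}c_gX^g$ of the group algebra $\mathbb{F}_p[G]$, let $\supp(F)=\{g\in G\colon c_g\ne0\}$ and $\mathsf{c}(F)=c_0$. For a sequence $T=(g_j)_{j\in J}$ over $G$, let
\[
P(T)=\prod_{j\in J}(1-X^{g_j}).
\]
Expanding the product, we see that $\supp(P(T))\subset\Sigma(T)$ and
\begin{equation}
\label{prel_eq_c}
\mathsf{c}(P(T))=
\begin{cases}
1 & \text{if $T$ is zero-sum free},\\
1+(-1)^{|T|} & \text{if $T$ is a minimal zero-sum sequence}.
\end{cases}
\end{equation}
Suppose that $S_1\cdots S_m$ is a unique factorization sequence and that each $S_j$ is a product of some of its atoms. Then Lemma \ref{prel_lem_atoms}.1 gives
\begin{equation}
\label{prel_eq_mult}
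\mathsf{c}(F_1\cdots F_m)=\mathsf{c}(F_1)\cdots\mathsf{c}(F_m)\quad\text{if }\supp(F_j)\subset\Sigma(S_j)\text{ for all }j.
\end{equation}

Let $I_G$ denote the augmentation ideal of $\mathbb{F}_p[G]$, that is, the ideal generated by all $1-X^g$. For $m\le0$ we set $I_G^m=\mathbb{F}_p[G]$.

Now let $G\cong C_{p^{e_1}}\oplus\dots\oplus C_{p^{e_r}}$ have exponent $q$. Let $f_1,\dots,f_r$ be a basis of $\widetilde G=C_q^r$, and identify $G$ with the subgroup generated by the elements $(q/p^{e_i})f_i$. For $\alpha\in q^{-1}\mathbb{Z}$ we consider the ideal
\[
\mathcal{J}_{\alpha}=\mathbb{F}_p[G]\cap I_{\widetilde G}^{\,q\alpha}
\]
of $\mathbb{F}_p[G]$. Clearly $\mathcal{J}_{\alpha}\mathcal{J}_{\beta}\subset\mathcal{J}_{\alpha+\beta}$. The next lemma is the weighted form of J.~E.~Olson's argument \cite{olson}; together with \eqref{prel_eq_c} it yields the theorem of \cite{geroldinger} mentioned in Section \ref{int}.

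\begin{lemma}
\label{prel_lem_filt}
Let $G$ be a $p$-group with exponent $q$.
\begin{enumerate}
\item If $p^t\le q$ and $g\in G[p^t]$, then $1-X^g\in\mathcal{J}_{1/p^t}$. In particular, $P(T)\in\mathcal{J}_{\mathsf{k}(T)}$ for each sequence $T$ over $G$.
\item If $\mathcal{J}_{\alpha}\ne\{0\}$, then $\alpha\le\mathsf{k}^{\ast}(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $g=(q/p^t)h$ for some $h\in\widetilde G$, and so $1-X^g=(1-X^h)^{q/p^t}$.

2. Let $y_i=1-X^{f_i}$. The monomials $y_1^{u_1}\cdots y_r^{u_r}$ with $u_i\in[0,q-1]$ form a basis of $\mathbb{F}_p[\widetilde G]$, and those of degree at least $m$ span $I_{\widetilde G}^m$. The subalgebra $\mathbb{F}_p[G]$ is spanned by those in which each $u_i$ is a multiple of $q/p^{e_i}$. Their degree is at most $\sum_{i=1}^r(q-q/p^{e_i})=q\,\mathsf{k}^{\ast}(G)$.
\end{proof}

\section{The lower bound}
\label{lb}

The construction of Gao and Wang \cite{gaowang} adds one atom at a time. Starting it from an arbitrary sequence, rather than from the empty one, shows that the difference $\mathsf{K}_1-\mathsf{K}_1^{\ast}$ does not decrease when the group is enlarged.

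\begin{lemma}
\label{lb_lem}
Let $G=\bigoplus_{i=1}^rC_{p^{e_i}}$ and $G'=\bigoplus_{i=1}^rC_{p^{e_i'}}$ with $0\le e_i\le e_i'$ for each $i\in[1,r]$. Then
\[
0\le\mathsf{K}_1(G)-\mathsf{K}_1^{\ast}(G)\le\mathsf{K}_1(G')-\mathsf{K}_1^{\ast}(G').
\]
\end{lemma}
\begin{proof}
Both invariants vanish for the trivial group, so it is enough to prove the second inequality. By induction we may assume that $G'=H\oplus\langle g\rangle$ and $G=H\oplus\langle pg\rangle$, where $\ord(g)=p^t$ with $t\ge1$. Then $\mathsf{K}_1^{\ast}(G')=\mathsf{K}_1^{\ast}(G)+p^{1-t}$.

Let $U$ consist of $p-1$ copies of $g$ and one copy of $(1-p)g$. It is a zero-sum sequence whose $p$ terms all have order $p^t$ and are congruent to $g$ modulo $G$. Let $S$ be a unique factorization sequence over $G$. Reducing modulo $G$, we see that a zero-sum subsequence of $SU$ contains all terms of $U$ or none. Thus $SU$ is a unique factorization sequence, and $\mathsf{k}(SU)=\mathsf{k}(S)+p^{1-t}$.
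\end{proof}

\section{$\mathsf{K}_1(G)$ for $2$-groups and $3$-groups}
\label{small}

We call a minimal zero-sum sequence $U$ over a $p$-group \emph{singular} if $\mathsf{c}(P(U))=0$. By \eqref{prel_eq_c}, for $p=2$ every minimal zero-sum sequence is singular, while for odd $p$ the singular ones are those of odd length. We first show that only the singular atoms allow the cross number to exceed $\mathsf{k}^{\ast}(G)$.

\begin{proposition}
\label{small_prop}
Let $G$ be a $p$-group and let $S$ be a unique factorization sequence over $G$. Then
\[
\mathsf{k}(S)\le\mathsf{k}^{\ast}(G)+\sum_{U}\frac{1}{\mathsf{e}(U)},
\]
where $U$ runs through the singular atoms of $S$.
\end{proposition}
\begin{proof}
Let $T$ be obtained from $S$ by deleting one term of order $\mathsf{e}(U)$ from each singular atom $U$. What is left of a singular atom is zero-sum free, and the other atoms are unchanged. By \eqref{prel_eq_c} and \eqref{prel_eq_mult}, $\mathsf{c}(P(T))$ is thus a product of non-zero elements of $\mathbb{F}_p$. So $P(T)\ne0$, and Lemma \ref{prel_lem_filt} gives $\mathsf{k}(T)\le\mathsf{k}^{\ast}(G)$.
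\end{proof}

For $p\in\{2,3\}$, each singular atom has length at least $p$. This is the only property of these two primes that the next proof uses.

\begin{theorem}
\label{small_thm}
Let $p\in\{2,3\}$ and let $G$ be a finite abelian $p$-group. Then $\mathsf{K}_1(G)=\mathsf{K}_1^{\ast}(G)$.
\end{theorem}
\begin{proof}
Let $S$ be a unique factorization sequence over $G$. For $t\in\mathbb{N}$, let $\nu_t$ be the number of singular atoms $U$ of $S$ with $\mathsf{e}(U)\le p^t$. These atoms are sequences over $G[p^t]$ of length at least $p$. By Lemma \ref{prel_lem_atoms}.2 we get $p^{\nu_t}\le|G[p^t]|$, that is,
\begin{equation}
\label{small_eq}
\nu_t\le r_1+\dots+r_t.
\end{equation}
Using $p^{-s}=\sum_{t\ge s}(p^{-t}-p^{-t-1})$ twice, and summing over the singular atoms $U$, we obtain
\[
\sum_U\frac1{\mathsf{e}(U)}=\sum_{t\ge1}\nu_t\,(p^{-t}-p^{-t-1})\le\sum_{t\ge1}(r_1+\dots+r_t)(p^{-t}-p^{-t-1})=\mathsf{w}(G).
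\]
Thus $\mathsf{k}(S)\le\mathsf{K}_1^{\ast}(G)$ by Proposition \ref{small_prop} and \eqref{prel_eq_w}. The lower bound is given by Lemma \ref{lb_lem}.
\end{proof}

To determine the extremal sequences we use the following theorem of L.~R\'edei \cite{redei}. Let $D_1,\dots,D_k$, with $k\ge1$, be subsets of a finite abelian group $H$, each containing $0$ and having a prime number of elements. If the addition map $D_1\times\dots\times D_k\to H$ is bijective, then one of the $D_i$ is a subgroup of $H$.

\begin{theorem}
\label{small_thm_inv}
Let $p\in\{2,3\}$, let $G$ be an abelian group of order $p^k$, and let $S$ be a sequence over $G$. The following statements are equivalent.
\begin{enumerate}
\item $S$ is a unique factorization sequence with $\mathsf{k}(S)=\mathsf{K}_1(G)$.
\item There are subgroups $\{0\}=H_0\subset H_1\subset\dots\subset H_k=G$ with $|H_i|=p^i$, among which every $G[p^t]$ occurs, such that $S=U_1\cdots U_k$, where $U_i$ is a zero-sum sequence of length $p$ whose terms all lie in one coset of $H_{i-1}$ contained in $H_i\setminus H_{i-1}$.
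\end{enumerate}
\end{theorem}
\begin{proof}
First, suppose that 2.\ holds. Let $T$ be a non-empty zero-sum subsequence of $S$, and let $i$ be maximal such that $T$ contains a term of $U_i$. Reducing modulo $H_{i-1}$, we see that $T$ contains all terms of $U_i$. Removing them and repeating the argument, we find that $T$ is a product of some of the $U_j$. So $S$ is a unique factorization sequence. For each $t\in\mathbb{N}$ there are exactly $r_t$ indices $i$ with $G[p^{t-1}]\subset H_{i-1}\subset H_i\subset G[p^t]$, and for these all terms of $U_i$ have order $p^t$. Hence $\mathsf{k}(S)=p\,\mathsf{w}(G)$, which equals $\mathsf{K}_1(G)$ by Theorem \ref{small_thm}.

Now, suppose that 1.\ holds. By the proof of Theorem \ref{small_thm}, equality holds in \eqref{small_eq} for every $t$. So the product of the lengths of the singular atoms over $G[p^t]$ is at least $|G[p^t]|$. By Lemma \ref{prel_lem_atoms}.2, it follows that every atom of $S$ has length $p$, that there are $k$ atoms, and that for each $t$ the addition map
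\begin{equation}
\label{small_eq_bij}
\prod_{\mathsf{e}(U)\le p^t}D(U)\to G[p^t]
\end{equation}
is bijective, where $U$ runs through atoms of $S$.

We choose the atoms $U_1,\dots,U_k$ one after another in such a way that the sets $H_i=D(U_1)+\dots+D(U_i)$ are subgroups. Let $i\in[1,k]$, and suppose that $U_1,\dots,U_{i-1}$ have been chosen; they are sequences over $H_{i-1}$. Let $t$ be minimal with $G[p^t]\not\subset H_{i-1}$. As part of the induction we have $H_{i-1}\subset G[p^t]$. By \eqref{small_eq_bij}, the images in $G[p^t]/H_{i-1}$ of the sets $D(U)$, for the remaining atoms $U$ over $G[p^t]$, have $p$ elements each and satisfy the hypothesis of R\'edei's theorem. Let $U_i$ be one of these atoms for which the image is a subgroup. Then $H_i=H_{i-1}+D(U_i)$ is a subgroup of $G[p^t]$ of order $p^i$.

Modulo $H_{i-1}$, the terms of $U_i$ are differences of distinct elements of $H_i/H_{i-1}$. So they are $p$ non-zero elements of a group of order $p$ with sum $0$. As $p\le3$, they are all equal. Finally, by the choice of $t$ in each step, every $G[p^t]$ occurs among the $H_i$.
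\end{proof}

\section{$\mathsf{K}_1(G)$ for $p$-groups with $p\ge5$}
\label{large}

For $p\ge5$ a singular atom may be much shorter than $p$, and the argument of Section \ref{small} gives only $\mathsf{K}_1(G)\le\mathsf{k}^{\ast}(G)+\mathsf{w}(G)\log_3p$. Instead of deleting one term from each singular atom, we now treat all singular atoms with the same value of $\mathsf{e}(U)$ together. In Subsection \ref{large_subs_aux} we show that their joint cost is bounded in terms of the rank, however many of them there are. The consequences for $\mathsf{K}_1(G)$ are drawn in Subsection \ref{large_subs_main}.

\subsection{Technical results}
\label{large_subs_aux}

We fix the following notation for this subsection. Let $p\ge5$, let $H$ be a $p$-group of rank $r\ge1$, and let $I=I_H$. Let $U_1,\dots,U_k$ be the atoms of a unique factorization sequence over $H$, and suppose that all of them have odd length. For each $i\in[1,k]$ we single out two terms of $U_i$ and write $U_i=a_ib_iU_i'$. We set
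\[
W=\{F\in\mathbb{F}_p[H]\colon\supp(F)\subset\Sigma(a_1b_1\cdots a_kb_k)\},
\]
and we define a linear form on $\mathbb{F}_p[H]$ by $\varepsilon(F)=\mathsf{c}\bigl(F\,P(U_1'\cdots U_k')\bigr)$.

\begin{definition}
An integer $m$ is \emph{admissible} if there exists some $F\in W\cap I^m$ with $\varepsilon(F)\ne0$.
\end{definition}

If $m$ is admissible, then so is every smaller integer. For $Y,Z\subset[1,k]$, let
\[
A_Y=\prod_{i\in Y}(1-X^{a_i})\quad\text{and}\quad B_Z=\prod_{i\in Z}(1-X^{b_i}).
\]
Then $A_YB_Z\in W$, and by \eqref{prel_eq_c} and \eqref{prel_eq_mult},
\begin{equation}
\label{large_eq_pair}
\varepsilon(A_YB_Z)=
\begin{cases}
1&\text{if }Y\cap Z=\emptyset,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
In particular, the element $A_{[1,k]}$ shows that $k$ is admissible.

We give two ways of finding larger admissible integers. The first is a dimension count, which is a dual form of the rank argument of E.~Croot, V.~F.~Lev, and P.~P.~Pach \cite{CLP}.

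\begin{lemma}
\label{large_lem_rank}
Let $s,s'\in\mathbb{N}$ with $\binom{r+s-1}{r}+\binom{r+s'-1}{r}<2^k$. Then $s+s'$ is admissible.
\end{lemma}
\begin{proof}
Let $V$ and $V'$ be the linear spans of the $A_Y$ and of the $B_Z$, respectively. By \eqref{large_eq_pair}, the matrix $(\varepsilon(A_YB_Z))_{Y,Z}$ is the $k$-th Kronecker power of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, and so it is invertible. Hence $V$ and $V'$ have dimension $2^k$, and $(F,F')\mapsto\varepsilon(FF')$ is a non-degenerate pairing between them.

The space $\mathbb{F}_p[H]/I^s$ is spanned by the monomials of degree less than $s$ in $r$ elements, so its dimension is at most $\binom{r+s-1}{r}$. The same holds with $s'$ in place of $s$. By our assumption,
\[
\dim(V\cap I^s)+\dim(V'\cap I^{s'})>2^k.
\]
Thus these two subspaces are not orthogonal, and there are $F\in V\cap I^s$ and $F'\in V'\cap I^{s'}$ with $\varepsilon(FF')\ne0$. Since $FF'\in W\cap I^{s+s'}$, the claim follows.
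\end{proof}

The second way uses linear relations among the $b_i$. The ideal $I$ is nilpotent and $p$ is odd, so $1+X^g$ is a unit for each $g\in H$. We set
\[
\tau(g)=(1-X^g)(1+X^g)^{-1}\in I\quad\text{and}\quad\tau_i=\tau(b_i).
\]
By a \emph{relation} we mean a vector $c\in\mathbb{F}_p^k$ such that $\sum_{i=1}^kc_ib_i=0$ in $H/pH$. The relations form a vector space of dimension at least $k-r$. The support of $c$ is the set of all $i$ with $c_i\ne0$.

\begin{lemma}
\label{large_lem_rel}
Let $c$ be a relation. Then $\sum_{i=1}^kc_i(\tau_i+\tau_i^3/3)\in I^5$. In particular, $\sum_{i=1}^kc_i\tau_i\in I^3$.
\end{lemma}
\begin{proof}
Let $g,h\in H$, and set $x=\tau(g)$ and $y=\tau(h)$. Since $X^g=(1-x)/(1+x)$ and $X^h=(1-y)/(1+y)$, we have $\tau(g+h)=(x+y)/(1+xy)$. Modulo $I^5$, this gives
\[
\tau(g+h)\equiv x+y-xy(x+y)\quad\text{and}\quad\frac{\tau(g+h)^3}{3}\equiv\frac{x^3+y^3}{3}+xy(x+y).
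\]
So $g\mapsto\tau(g)+\tau(g)^3/3$ defines a homomorphism from $H$ to the additive group of $\mathbb{F}_p[H]/I^5$. It vanishes on $pH$, and the claim follows.
\end{proof}

\begin{lemma}
\label{large_lem_multi}
Let $f=\sum_{Z\subset[1,k]}\gamma_Z\prod_{i\in Z}\tau_i$ with $\gamma_Z\in\mathbb{F}_p$, and let $Y$ be a set with $\gamma_Y\ne0$ that is minimal with respect to inclusion. If $f\in I^m$, then $m+k-|Y|$ is admissible.
\end{lemma}
\begin{proof}
Let $Y'=[1,k]\setminus Y$ and
\[
F=A_{Y'}\,f\prod_{i=1}^k(1+X^{b_i})=\sum_{Z}\gamma_ZA_{Y'}B_Z\prod_{i\notin Z}\bigl(2-(1-X^{b_i})\bigr).
\]
The first expression shows that $F\in I^{m+k-|Y|}$, and the second that $F\in W$. On expanding, the summand for $Z$ becomes a linear combination of the elements $A_{Y'}B_{Z'}$ with $Z\subset Z'$. By \eqref{large_eq_pair}, only those with $Z'\subset Y$ contribute to $\varepsilon(F)$. By the minimality of $Y$, this leaves only $Z=Z'=Y$. Therefore $\varepsilon(F)=2^{k-|Y|}\gamma_Y\ne0$.
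\end{proof}

We now combine the two methods.

\begin{proposition}
\label{large_prop}
\mbox{}
\begin{enumerate}
\item The integer $2k-(2r-1)$ is admissible.
\item If $r=4$, then $2k-4$ is admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Since $k$ is admissible, we may assume that $k\ge2r$. We have $\binom{k-1}{r}<2^{k-1}$ and $\binom{k}{r}\le2^{k-1}$. So Lemma \ref{large_lem_rank} applies with $s=k-r$ and $s'=k-r+1$.

2. Since $k$ is admissible, we may assume that $k\ge5$. Lemma \ref{large_lem_rank}, with $s=s'=k-2$, gives the claim if $2\binom{k+1}{4}<2^k$. This holds for $k=5$ and for $k=8$, as $30<32$ and $252<256$. It also holds for all $k>8$, because passing from $k$ to $k+1$ multiplies the left-hand side by $(k+2)/(k-2)$, which is less than $2$ for $k\ge8$.

For a relation $c$ we write $f_c=\sum_{i=1}^kc_i\tau_i$; by Lemma \ref{large_lem_rel}, $f_c\in I^3$. If $k=6$, then there is a non-zero relation $c$. Lemma \ref{large_lem_multi}, applied to $f_c$, shows that $3+6-1=8$ is admissible, as required.

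It remains to show that $10$ is admissible if $k=7$. We distinguish two cases.

\noindent
\textbf{Case 1:} There are non-zero relations $c$ and $c'$ with disjoint supports. Then $f_cf_{c'}\in I^6$ has the form required in Lemma \ref{large_lem_multi}, with $|Y|=2$. Thus $6+7-2=11$ is admissible.

\noindent
\textbf{Case 2:} The supports of any two non-zero relations intersect. Let $R$ be a three-dimensional space of relations, and for $i\in[1,7]$ let $\pi_i$ be the linear form $c\mapsto c_i$ on $R$. We divide the indices $i$ with $\pi_i\ne0$ into classes, putting two indices into the same class if their forms are proportional. For any two classes there is a non-zero element of $R$ that vanishes on both. If there were at most four classes, we would thus find two non-zero relations with disjoint supports. So there are at least five classes, and since there are only seven indices, at most two classes have more than one element. Let $c\in R$ be non-zero and vanish on all classes with more than one element.

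\noindent
\textbf{Assertion:} If $c_i\ne0$, then $\tau_i^3$ is congruent modulo $I^5$ to a linear combination of products $\tau_i\tau_j\tau_l$ with $i,j,l$ pairwise distinct.

\noindent
\emph{Proof of Assertion:} Let $j\ne i$. As $i$ forms a class by itself, $\pi_i$ is not a multiple of $\pi_j$. Hence there is some $d\in R$ with $d_i=1$ and $d_j=0$. From $f_d\in I^3$ we get
\[
\tau_i^2\tau_j\equiv-\sum_{l\ne i,j}d_l\,\tau_i\tau_j\tau_l\pmod{I^5}.
\]
Likewise, $f_c\in I^3$ gives $c_i\tau_i^3\equiv-\sum_{j\ne i}c_j\tau_i^2\tau_j\pmod{I^5}$. Together these congruences prove the assertion.

By the assertion and Lemma \ref{large_lem_rel}, there is a linear combination $f'$ of products of three $\tau_i$ with distinct indices such that $f_c+f'\in I^5$. Lemma \ref{large_lem_multi}, with $|Y|=1$, shows that $5+7-1=11$ is admissible.
\end{proof}

\subsection{Main results}
\label{large_subs_main}

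We apply Proposition \ref{large_prop} to each of the subgroups $G[p^t]$ and multiply the resulting elements of the group algebra.

\begin{theorem}
\label{large_thm}
Let $p\ge5$ and let $G$ be a non-trivial finite abelian $p$-group of rank $r$ and exponent $q$.
\begin{enumerate}
\item If $r\le4$, then $\mathsf{K}_1(G)=\mathsf{K}_1^{\ast}(G)$.
\item For every $r$,
\[
\mathsf{K}_1^{\ast}(G)\le\mathsf{K}_1(G)\le\mathsf{K}_1^{\ast}(G)+\frac{r-1}{p-1}\Bigl(1-\frac1q\Bigr)<\frac{p}{p-1}\,\mathsf{K}_1^{\ast}(G).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The last inequality holds because $r\le\mathsf{K}_1^{\ast}(G)$, and the lower bound is contained in Lemma \ref{lb_lem}. By the same lemma, for the upper bounds we may assume that $G=C_q^r$, and in the proof of 1.\ that $r=4$. Let $q=p^e$. We set $M=4$ in the proof of 1.\ and $M=2r-1$ in the proof of 2.

Let $S$ be a unique factorization sequence over $G$. We write $S=S_0S_1\cdots S_e$, where $S_0$ is the product of the atoms of even length and, for $t\in[1,e]$, $S_t$ is the product of the atoms $U$ of odd length with $\mathsf{e}(U)=p^t$. The element $F_0=P(S_0)$ lies in $\mathcal{J}_{\mathsf{k}(S_0)}$, and $\mathsf{c}(F_0)\ne0$ by \eqref{prel_eq_c} and \eqref{prel_eq_mult}.

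Let $t\in[1,e]$, and let $U_1,\dots,U_k$ be the atoms of $S_t$, where possibly $k=0$. Each $U_i$ has at least two terms of order $p^t$, since otherwise its sum would have order $p^t$. We take two such terms as $a_i$ and $b_i$ and apply Proposition \ref{large_prop} to $H=G[p^t]$, which has rank $r$. It gives some $F\in W\cap I_H^{2k-M}$ with $\varepsilon(F)\ne0$. Let
\[
F_t=F\,P(U_1'\cdots U_k').
\]
Then $\supp(F_t)\subset\Sigma(S_t)$ and $\mathsf{c}(F_t)\ne0$. By Lemma \ref{prel_lem_filt}.1, the first factor of $F_t$ lies in $\mathcal{J}_{(2k-M)/p^t}$ and the second in $\mathcal{J}_{\mathsf{k}(S_t)-2k/p^t}$. Hence $F_t\in\mathcal{J}_{\mathsf{k}(S_t)-M/p^t}$.

By \eqref{prel_eq_mult}, the product $F_0F_1\cdots F_e$ is not zero. So Lemma \ref{prel_lem_filt}.2 yields
\[
\mathsf{k}(S)-M\sum_{t=1}^ep^{-t}\le\mathsf{k}^{\ast}(G).
\]
Since $\mathsf{w}(G)=r\sum_{t=1}^ep^{-t}$, we get from \eqref{prel_eq_w} that
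\[
\mathsf{k}(S)\le\mathsf{K}_1^{\ast}(G)+\frac{M-r}{p-1}\Bigl(1-\frac1q\Bigr).
\]
This proves both claims.
\end{proof}

These results carry over to some groups that are not $p$-groups. For this we use the following theorem of He \cite{he}: if $G$ is a finite abelian group of exponent $n$ and $\ell$ is a prime with $\ell\nmid n$ and $(\ell^2+2\ell-2)/\ell^2\ge\sum_{d\mid n}1/d$, then $\mathsf{K}_1(C_{\ell^a}\oplus G)=\mathsf{K}_1(C_{\ell^a})+\mathsf{K}_1(G)$ for every $a\in\mathbb{N}$.

\begin{corollary}
Let $\ell<p$ be primes, let $a\in\mathbb{N}$, and let $G$ be a $p$-group. If $p=3$ or if $G$ has rank at most four, then $\mathsf{K}_1(C_{\ell^a}\oplus G)=\mathsf{K}_1^{\ast}(C_{\ell^a}\oplus G)$.
\end{corollary}
\begin{proof}
With $n=\exp(G)$ we have
\[
\sum_{d\mid n}\frac1d<1+\frac1{p-1}\le1+\frac1{\ell}\le\frac{\ell^2+2\ell-2}{\ell^2}.
\]
So He's theorem applies. The conjecture holds for both summands by Theorems \ref{small_thm} and \ref{large_thm}, and $\mathsf{K}_1^{\ast}$ is additive.
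\end{proof}

\begin{remark}
Among $p$-groups, the conjecture is now undecided only for $p\ge5$ and rank at least five. In this range, the proof of Theorem \ref{large_thm} still restricts a possible counterexample $S$ over $C_q^r$: for some $t$ it must have at least $r+3$ atoms $U$ of odd length with $\mathsf{e}(U)=p^t$. Indeed, $k$ is always admissible, and for $k>r$ a single relation shows that $k+2$ is admissible, by Lemmas \ref{large_lem_rel} and \ref{large_lem_multi}. So $2k-r$ is admissible whenever $k\le r+2$.
\end{remark}

\end{document}
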